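\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}

\title{Exact Excision and Partitions of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pure state on any C*-algebra can be excised exactly on every finite dimensional operator system satisfying a nondegeneracy condition. This extends Bice's theorem about one projection in a C*-algebra of real rank zero. For simple unital infinite dimensional C*-algebras of real rank zero with strict comparison, we then determine precisely when finitely many exactly excising projections can be made to sum to the identity. In particular, any finitely many elements of a UHF algebra or an irrational rotation algebra are compressed exactly to their traces by one finite partition of unity. Applications to Kadison's transitivity theorem, commutators and sums of projections are given.
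\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

A pure state $\phi$ on a C*-algebra $A$ is seldom multiplicative, but it always looks nearly so once $A$ has been cut down far enough. This is the excision theorem of Akemann, Anderson and Pedersen \cite[Proposition 2.2]{AAP}: for every finite $F\subseteq A$ and $\epsilon>0$, there is a positive contraction $T$ with
\begin{equation}\label{aap}
\phi(T)=1\qquad\text{and}\qquad\|TST-\phi(S)T^2\|<\epsilon\quad(S\in F).
\end{equation}
Bice found a situation in which no error is needed. By \cite[Theorem 6.2]{Bice}, if $A$ has real rank zero and $Q\in A$ is a projection, then some projection $P$ satisfies $\phi(P)=1$ and $PQP=\phi(Q)P$. His proof rests on the structure of a pair of projections, so it treats just one element, which must be a projection. It also produces just one $P$, which may be very small. We address both limitations.

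First, let $F$ be a finite dimensional self-adjoint subspace of a unital C*-algebra, with $1\in F$. Theorem \ref{local} says that the error in \eqref{aap} can be removed on all of $F$, provided that
\[\phi(S^2)>\phi(S)^2\quad\text{for every non-scalar self-adjoint }S\in F.\]
Real rank zero is needed only to make $T$ a projection. Bice's theorem is the case $F=\operatorname{span}\{1,Q\}$, and some proviso is necessary as soon as $F$ contains two projections.

Our main result, Theorem \ref{main} together with Corollary \ref{iff}, is global. Let $A$ be simple, unital and infinite dimensional, with real rank zero and strict comparison of projections. We prove that there are finitely many projections $P_i$ with
\begin{equation}\label{goal}
\sum_iP_i=1\qquad\text{and}\qquad P_iSP_i\in\mathbb{C}P_i\quad(S\in F)
\end{equation}
\emph{if and only if} each $S\in F$ agrees, on all traces, with a linear combination of projections. This covers every finite set of projections, and every finite set whatsoever when there is at most one trace. We can require $\phi(P_1)=1$ for any pure state $\phi$ as above. Alternatively, when there is a unique trace $\tau$, we can require
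\begin{equation}\label{tracegoal}
P_iSP_i=\tau(S)P_i\qquad\text{for all $i$ and all }S\in F.
\end{equation}

The closest earlier results concern von Neumann algebras. In a $\mathrm{II}_1$ factor, \eqref{tracegoal} was obtained for one self-adjoint element by Cao, Fang and Yao \cite{CFY} and for finite sets by Wen, Fang and Yao \cite{WFY}. The latter proof uses polar decompositions and diffuse abelian von Neumann subalgebras, which are unavailable here. One consequence of \eqref{tracegoal} is that trace zero elements are single commutators. Cui and Ma \cite{CM} recently proved that consequence for algebras of the above kind having a unique trace or stable rank one. They use similarities to make the diagonal entries into commutators, which does not give \eqref{tracegoal}. For self-commutators in the Jiang--Su algebra, see \cite{Burg}. Our theorem contains the main theorem of \cite{WFY}, and we know of no earlier proof of \eqref{tracegoal} even for a general self-adjoint element of the CAR algebra.

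\subsection{Outline}

Notation and standard facts are gathered in \S\ref{pre}. In \S\ref{EPS} we excise pure states exactly, by a fixed point argument. In \S\ref{KT} this yields a form of Kadison's transitivity theorem which also controls compressions, and hence a corner on which $F$ is exactly a prescribed system of scalar matrices. We also answer a question from \cite{Bice} there.

The next two sections are independent of these. In \S\ref{AP} we solve \eqref{goal} approximately. In \S\ref{SD} we construct scalar matrices for which \eqref{goal} remains exactly solvable after every small perturbation that the traces permit. The pieces are assembled in \S\ref{EP}: we reserve a corner on which $F$ looks like these matrices, partition its complement approximately, and rotate all of the error into the reserved corner. Some consequences follow in \S\ref{CSP}.

\section{Preliminaries}\label{pre}

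Unless stated otherwise, C*-algebras are unital. We write $\mathcal{P}(A)$, $A_\sa$ and $A^1_+$ for the projections, self-adjoint elements and positive contractions of $A$, and $P^\perp=1-P$. A \emph{partition} of a projection is a finite family of orthogonal projections having it as their sum. A projection $P$ \emph{compresses $S$ to} the scalar $\lambda$ if $PSP=\lambda P$. An \emph{operator system} always means a finite dimensional self-adjoint subspace containing $1$. A state is \emph{faithful on} such a system $F$ if it kills no non-zero positive element of $F$. Tuples carry the maximum norm, and $\Tr:M_k(A)\to A$ is the sum of the diagonal entries.

\subsection{Projections}

Real rank zero means that self-adjoint elements can be approximated by ones of finite spectrum. It passes to corners and matrix algebras \cite{BP}. We need the following properties of such an algebra $A$.
\begin{enumerate}
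\item[(R1)] For $T\geq0$ there is $P\in\mathcal{P}(A)$ with $\chi_{(2/3,\infty)}(T)\leq P\leq\chi_{(1/3,\infty)}(T)$ in $A^{**}$ (see \cite{LB} and \cite[Definition 5.1]{Bice}).
\item[(R2)] Given finitely many $S\in A$ and $\epsilon>0$, every projection has a partition $(E_j)$ with each $E_jSE_j$ within $\epsilon$ of $\mathbb{C}E_j$. To see this, take finite spectrum approximations of the real and imaginary parts one after another, each time inside the corners already obtained.
\item[(R3)] The Murray--von Neumann monoid $\mathcal{V}(A)$ has \emph{refinement}: if $\sum_ax_a=\sum_by_b$ then there are $z_{ab}$ with $x_a=\sum_bz_{ab}$ and $y_b=\sum_az_{ab}$ (see \cite{Zhang} and \cite{AGOP}).
\end{enumerate}
Note that an equation $[P]=\sum_ax_a$ in $\mathcal{V}(A)$ is always realized by a partition of $P$. The next lemma is well known (see \cite{PR}).

\begin{lem}\label{div}
Let $A$ be simple, infinite dimensional and of real rank zero.
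\begin{enumerate}
\item For $x_1,\ldots,x_r,y\in\mathcal{V}(A)$ with $y\neq0$, we can write $y=\sum_sy_s$ so that each $x_i$ is a non-negative integer combination of the $y_s$.
\item For $x\in\mathcal{V}(A)$ and an integer $l\geq1$, we can write $x=ly+(l+1)z$.
\end{enumerate}
\end{lem}

\begin{proof}
By simplicity, $x_i$ is below a multiple of $y$, so by refinement it is a sum of elements below $y$. Each of these splits $y$ in two, and a common refinement of the splittings gives (1). In particular, any two non-zero elements have a non-zero common lower bound.

For (2), assume $x\neq0$. There are no minimal projections, so $x$ is a sum of $l^2$ non-zero elements, whence $x=l^2y'+x'$ with $y'\neq0$. By (1), $x=\sum_sk_sy_s$ with all $k_s\geq l^2$. Each such $k_s$ is a non-negative integer combination of $l$ and $l+1$.
\end{proof}

\subsection{Traces}

A \emph{trace} is a tracial state, extended to $\mathcal{V}(A)$ via $\tau\circ\Tr$. Set
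\[A_0=\{S\in A:\tau(S)=0\text{ for all traces }\tau\}\qquad\text{and}\qquad A_\mathcal{P}=\operatorname{span}\mathcal{P}(A)+A_0.\]
Thus $A_\mathcal{P}=A$ if there is at most one trace, and $A_0=A$ if there is none.

\begin{dfn}
Let $\mathcal{C}$ be the class of simple unital infinite dimensional C*-algebras $A$ of real rank zero with \emph{strict comparison of projections}: if $x,y\in\mathcal{V}(A)$, $y\neq0$ and $\tau(x)<\tau(y)$ for all traces $\tau$, then $x\leq y$.
\end{dfn}

This class includes the infinite dimensional simple unital AF algebras, the irrational rotation algebras and the $\mathrm{II}_1$ factors. Its traceless members are the unital purely infinite simple algebras, such as the Calkin algebra. It is closed under forming matrix algebras and non-zero corners. Traces on $A\in\mathcal{C}$ are faithful, and the traces on a corner $QAQ$ are their normalized restrictions. Together with Lemma \ref{div}(1), this gives
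\begin{equation}\label{corner}
QAQ\cap A_0=(QAQ)_0\qquad\text{and}\qquad QAQ\cap A_\mathcal{P}=(QAQ)_\mathcal{P}.
\end{equation}

\subsection{Pure States}

We use Kadison's transitivity theorem in the form \cite[Theorem 2.8.3]{Dix}. Given finitely many inequivalent irreducible representations, each with an operator and a finite dimensional subspace, one element of $A$ agrees with these operators on these subspaces. It can be taken self-adjoint, or unitary, if the operators are. By functional calculus, if $\pi$ is irreducible and $v$ is a unit vector in a finite dimensional subspace $K$, then there is $D\in A^1_+$ such that $\pi(D)$ fixes $v$ and kills $K\ominus\mathbb{C}v$. This last fact does not need a unit.

For the rest of this section, $\phi$ is a pure state on $A$ with GNS triple $(\pi,H,v)$.

\begin{dfn}
We say $\phi$ is \emph{exactly excised} on $F$ by $T\in A^1_+$ if $\phi(T)=1$ and $TST=\phi(S)T^2$ for all $S\in F$.
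\end{dfn}

\begin{lem}\label{her}
If $Z\in A$, $\pi(Z)v=v$ and $Z^*(S-\phi(S))Z=0$ for all $S\in F$, then $\phi$ is exactly excised on $F$. If $A$ has real rank zero, this can be done by a projection.
\end{lem}

\begin{proof}
The hereditary subalgebra $B=\overline{ZAZ^*}$ satisfies $B(S-\phi(S))B=0$. It acts irreducibly on $\overline{\pi(B)H}$ by \cite[Theorem 5.5.2]{Mur}, and this space contains $v$. So transitivity gives $T\in B^1_+$ with $\pi(T)v=v$. In the real rank zero case, the projection $P$ from (R1) satisfies $\pi(P)v=v$ and $P\leq3T$, so $P\in B$.
\end{proof}

\begin{lem}\label{cut}
Take finite $\mathcal{G}\subseteq A$, $\epsilon>0$ and a finite dimensional subspace $K\ni v$ of $H$. There are $T_0,T_1\in A^1_+$ and a projection $E\in A^{**}$ such that $T_1=T_0T_1$, $T_0=ET_0$, both $\pi(T_i)$ fix $v$ and kill $K\ominus\mathbb{C}v$, and $\|E(X-\phi(X))E\|\leq\epsilon$ for $X\in\mathcal{G}$.
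\end{lem}

\begin{proof}
Take $T$ as in \eqref{aap} for $\mathcal{G}$ and $\epsilon/2$, take $D$ as above, and set $W=DTD$. Then $\pi(W)$ fixes $v$ and kills $K\ominus\mathbb{C}v$. Let $E=\chi_{[1-\delta,1]}(W)$, where $0<\delta<1$. In the universal representation, a unit vector $w$ in the range of $E$ satisfies $1-\delta\leq\langle TDw,Dw\rangle\leq\|Dw\|^2\leq1$. As $(1-D)^2\leq1-D^2$ and $(1-T)^2\leq1-T$, both $\|(1-D)w\|$ and $\|(1-T)Dw\|$ are at most $\sqrt\delta$. So $\|(1-T)E\|\leq2\sqrt\delta$, and the required estimate holds for small $\delta$. Finally let $T_i=f_i(W)$, for continuous $f_i:[0,1]\to[0,1]$ supported in $[1-\delta,1]$ with $f_0f_1=f_1$ and $f_1(1)=1$.
\end{proof}

\section{Excising Pure States}\label{EPS}

Exact excision amounts to solving finitely many quadratic equations $Z^*S_kZ=0$. The hypothesis below makes their linearization invertible on a small enough corner.

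\begin{thm}\label{local}
Let $\phi$ be a pure state on a C*-algebra $A$, and let $F\subseteq A$ be an operator system with $\phi(S^2)>\phi(S)^2$ for all non-scalar $S\in F_\sa$. Then $\phi$ is exactly excised on $F$. If $A$ has real rank zero, there is $P\in\mathcal{P}(A)$ with $\phi(P)=1$ and $PSP=\phi(S)P$ for all $S\in F$.
\end{thm}

\begin{proof}
By hypothesis, $\phi(SS'+S'S)$ is a real inner product on $F_\sa\cap\ker\phi$. Take an orthonormal basis $S_1,\ldots,S_n$ and let $M=\max_k\|S_k\|$. Choose $\epsilon>0$ with $(2n+4n^2M^3)\epsilon\leq1/2$. Apply Lemma \ref{cut} with $\mathcal{G}=\{S_k,S_kS_l:k,l\leq n\}$ and $K=\operatorname{span}(\{v\}\cup\pi(\mathcal{G})v)$. Let $\mathcal{Y}$ be the closed set of all $Y\in A_\sa^n$ such that $\|Y\|\leq2\epsilon$, $Y_k=EY_kE$ and $\pi(Y_k)K=0$ for all $k$. For $Y\in\mathcal{Y}$, set
\[X=1+\sum_lS_lY_l\qquad\text{and}\qquad\Phi(Y)_k=T_0(Y_k-X^*S_kX)T_0.\]
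Writing $C_{kl}=E(S_kS_l-\phi(S_kS_l))E$, orthonormality gives
\[E(Y_k-X^*S_kX)E=-ES_kE-\sum_l(C_{kl}Y_l+Y_lC_{lk})-\sum_{l,m}Y_lS_lS_kS_mY_m.\]
Hence $\|\Phi(0)\|\leq\epsilon$, and $\Phi$ has Lipschitz constant at most $(2n+4n^2M^3)\epsilon\leq1/2$. In particular, $\|\Phi(Y)\|\leq2\epsilon$.

Next, $\pi(X)v=v$ and $\pi(X^*S_k)v=\pi(S_k)v\in K\ominus\mathbb{C}v$, so $\pi(\Phi(Y)_k)v=0$. Since $\pi(T_0)$ kills $K\ominus\mathbb{C}v$, it follows that $\pi(\Phi(Y)_k)K=0$. Thus $\Phi$ is a contraction of $\mathcal{Y}$ into itself and has a fixed point $Y$. Multiplying $Y_k=\Phi(Y)_k$ by $T_1$ on both sides gives $T_1X^*S_kXT_1=0$. Now apply Lemma \ref{her} to $Z=XT_1$.
\end{proof}

The unit is inessential. For non-unital $A$, find $T$ in the unitization and apply Lemma \ref{her}, whose proof needs no unit, to $TD$, where $D\in A$ and $\pi(D)v=v$. To recover \cite[Theorem 6.2]{Bice}, note that a projection $Q$ has $\phi(Q^2)>\phi(Q)^2$ unless $\phi(Q)$ is $1$ or $0$, and in those cases we may take $T=Q$ or $T=Q^\perp$.

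On the other hand, Bice's theorem is false as it stands for two projections. Let $A$ be the AF algebra of convergent sequences in $M_2$, and let $\phi$ give the top left entry of the limit. Let $Q_1$ be constantly $e_{11}$, and let the $k$th term of $Q_2$ project onto the vector $(1,1/k)$. Then $\phi(Q_1)=\phi(Q_2)=1$, so a projection exactly excising $\phi$ on both would lie under both, and would therefore be $0$.

For simple algebras, the hypothesis of Theorem \ref{local} can be weakened. We need two lemmas, both of which will be used again in \S\ref{KT}.

\begin{lem}\label{columns}
Let $\pi$ be an irreducible representation of $A$, with a unit vector $v$ and a finite orthonormal family $(v_i)_{i\in I}$. Let $F'\subseteq M_I(A)$ be an operator system in which $0$ is the only self-adjoint element killing the column $(v_i)$. Then there are $Z_i\in A$ and $G\geq0$ with $\pi(Z_i)v=v_i$, $\pi(G)v=v$ and
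\[Z_i^*SZ_j=\langle\pi(S)v_j,v_i\rangle G\qquad\text{whenever }S\otimes e_{ij}\in F'.\]
\end{lem}

\begin{proof}
The unit vector $|I|^{-1/2}(v_i)$ defines a pure state $\phi'$ on $M_I(A)$. If $S\in F'_\sa$ and $\phi'(S^2)=\phi'(S)^2$, then $S-\phi'(S)$ kills this vector, so $S$ is scalar. Thus $\phi'$ is exactly excised on $F'$ by some $T$. Let $C$ be a column of unitaries with $\pi(C_i)v=v_i$, and set $Z=TC$ and $G=Z^*Z/|I|$. The first two equations hold because $T$ fixes $(v_i)$. The last reads $Z^*(S\otimes e_{ij})Z=\phi'(S\otimes e_{ij})Z^*Z$.
\end{proof}

Call a vector $w$ \emph{separating} if $S\mapsto\pi(S)w$ is injective on $F$. The following is a variation on familiar arguments with essential numerical ranges, as in \cite{Bourin} and \cite{MT}.

\begin{lem}\label{vectors}
Let $\pi$ be an irreducible representation of a simple infinite dimensional $A$ on $H$. Let $\psi$ be a state faithful on an operator system $F$, and let $S_1,\ldots,S_n$ be a basis of $F_\sa\cap\ker\psi$. There is $c>0$ such that, for all $\lambda\in\mathbb{R}^n$ of Euclidean length at most $c$ and all finite dimensional $K\subseteq H$, some separating unit vector $w$ satisfies $\pi(F)w\perp K$ and $\langle\pi(S_k)w,w\rangle=\lambda_k$ for all $k$.
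\end{lem}

\begin{proof}
Call $(\langle\pi(S_k)w,w\rangle)_k$ the \emph{value} of $w$, and let $\Omega$ consist of the limits of the values of orthonormal sequences. Note that $\pi$ is faithful and $\pi(A)$ contains no non-zero compact operator. For non-zero $r\in\mathbb{R}^n$, faithfulness of $\psi$ shows that $\sum_kr_k\pi(S_k)$ has a strictly positive point in its spectrum, hence in its essential spectrum. So $r\cdot\mu>0$ for some $\mu\in\Omega$. By compactness of the sphere, there are $\mu_1,\ldots,\mu_p\in\Omega$ and $c>0$ with $\max_ar\cdot\mu_a\geq2c$ for all Euclidean unit vectors $r$. Consequently, whenever each $\mu_a'$ is within Euclidean distance $c$ of $\mu_a$, the convex hull of the $\mu_a'$ contains $\lambda$.

Separating vectors are dense in $(\pi(F)K)^\perp$. Indeed, suppose $w$ lies in this space and $\pi(S)w=0$ for some non-zero $S\in F$. As $\pi(S)$ has infinite rank, there is $w'\perp\pi(F)(K+\pi(F)w)$ with $\pi(S)w'\neq0$. Since $\pi(F)w\perp\pi(F)w'$, the annihilator of $w+tw'$ in $F$ is strictly smaller than that of $w$, for every $t\neq0$. Repeat this at most $\dim F$ times.

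Orthonormal sequences are weakly null, so we can now recursively choose separating unit vectors $w_a$, with values $\mu_a'$ within $c$ of $\mu_a$, such that $K,\pi(F)w_1,\ldots,\pi(F)w_p$ are mutually orthogonal. Write $\lambda$ as a convex combination $\sum_at_a\mu_a'$ and set $w=\sum_a\sqrt{t_a}w_a$.
\end{proof}

\begin{thm}\label{simple}
If $A$ is simple and infinite dimensional, then a pure state $\phi$ is exactly excised on every operator system $F$ on which it is faithful.
\end{thm}

\begin{proof}
Let $(\pi,H,v)$ be the GNS triple and let $v_0=v$. Lemma \ref{vectors} with $\psi=\phi$ gives separating unit vectors $v_{k,\pm}$ of value $\pm ce_k$, where $(e_k)$ is the standard basis of $\mathbb{R}^n$. We choose them so that the spaces $\pi(F)v_i$ are mutually orthogonal, for $i\in I=\{0\}\cup\{(k,\pm):k\leq n\}$.

Let $F'=\{S\in M_I(F):S_{00}\in\mathbb{C}1\}$. If $S\in F'_\sa$ kills $(v_i)$, then orthogonality gives $\pi(S_{ij})v_j=0$ for all $i,j$. So $S_{00}=0$ and $S_{ij}=0$ for $j\neq0$, whence $S=0$ by self-adjointness. Thus Lemma \ref{columns} gives $Z_i$ and $G$ with
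\[Z_i^*S_kZ_j=0\quad(i\neq j)\qquad\text{and}\qquad Z_{l,\pm}^*S_kZ_{l,\pm}=\pm c\delta_{kl}G.\]

Take real continuous $f$ and $g$ with $f(1)=1$, $f=0$ on $[0,1/2]$ and $g(t)=t^{-1/2}$ for $t\geq1/2$. The vectors $\pi(f(G)Z_0^*S_kZ_0)v$ are orthogonal to $v$, so there is $D\in A^1_+$ such that $\pi(D)$ kills them and fixes $v$. Set $T=f(G)Df(G)$ and $C_k=TZ_0^*S_kZ_0T$. Then $\pi(C_k)v=0$ and $g(G)Gg(G)C_k=C_k$. Hence
\[Z=Z_0T+c^{-1/2}\sum_k\left(Z_{k,+}g(G)(C_k)_-^{1/2}+Z_{k,-}g(G)(C_k)_+^{1/2}\right)\]
satisfies $\pi(Z)v=v$ and $Z^*S_kZ=C_k+(C_k)_--(C_k)_+=0$. Apply Lemma \ref{her}.
\end{proof}

For a single non-scalar self-adjoint $S$, the hypothesis just says $\min\sigma(S)<\phi(S)<\max\sigma(S)$.

\section{Kadison's Transitivity Theorem}\label{KT}

Let $\pi$ be an irreducible representation on $H$ of an algebra of real rank zero, and let $K\subseteq H$ be finite dimensional. By \cite[Corollary 6.5]{Bice}, restriction to $K$ maps some subalgebra $B$ isomorphically onto $\mathcal{B}(K)$. We can now make $B$ contain the compressions of given elements as well. Call $K$ \emph{free} for $F$ if $S\otimes w\mapsto\pi(S)w$ is injective on $F\otimes K$. This is automatic when $F=\mathbb{C}1$.

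\begin{thm}\label{trans}
Assume $A$ has real rank zero, $\pi$ is irreducible and $v_1,\ldots,v_N$ is an orthonormal basis of a subspace $K$ which is free for an operator system $F$. Then there are non-zero $Q\in\mathcal{P}(A)$ and $V_1,\ldots,V_N\in A$ with $\pi(V_i)v_1=v_i$ and
\[V_i^*SV_j=\langle\pi(S)v_j,v_i\rangle Q\qquad(S\in F).\]
Hence $T\mapsto\pi(T)|_K$ maps $B=\operatorname{span}\{V_iV_j^*\}$ isomorphically onto $\mathcal{B}(K)$, and $1_BF1_B\subseteq B$.
\end{thm}

\begin{proof}
By freeness, Lemma \ref{columns} applies with $F'=M_N(F)$ and $v=v_1$. Obtain $Q$ from $G$ by (R1), so that $\pi(Q)v_1=v_1$. Set $V_i=Z_ig(G)Q$, where $g$ is real and continuous with $g(t)=t^{-1/2}$ for $t\geq1/3$. The equations follow from $Qg(G)Gg(G)Q=Q$. Taking $S=1$ shows that the $V_iV_j^*$ are matrix units and that $\pi(V_iV_j^*)v_l=\pi(V_iV_j^*V_l)v_1=\delta_{jl}v_i$.
\end{proof}

\begin{cor}\label{reserve}
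Let $A$ be simple, infinite dimensional and of real rank zero. Take $F$, $\psi$ and $S_1,\ldots,S_n$ as in Lemma \ref{vectors}, with $n\geq1$, and any self-adjoint $\Theta_1,\ldots,\Theta_n\in M_N$. There are $b>0$, non-zero $Q\in\mathcal{P}(A)$ and $V_1,\ldots,V_N\in A$ with
\[V_i^*V_j=\delta_{ij}Q\qquad\text{and}\qquad V_i^*S_kV_j=b(\Theta_k)_{ij}Q,\]
such that $R=\sum_iV_iV_i^*$ also has the following properties.
\begin{enumerate}
\item $R^\perp SR\neq0$ for every non-scalar $S\in F$.
\item The points $(\rho(R^\perp S_kR^\perp))_k$, for states $\rho$ on $R^\perp AR^\perp$, form a neighbourhood of $0$ in $\mathbb{R}^n$.
\end{enumerate}
\end{cor}

\begin{proof}
In any irreducible representation $\pi$, choose separating unit vectors $w_{k,\pm,i}$ of value $\pm ce_k$, for $0\leq i\leq N$, with the spaces $\pi(F)w_{k,\pm,i}$ mutually orthogonal. Their span is free for $F$. For small $b>0$, the matrices $\Pi_{k,\pm}=\frac{1}{2n}(1\pm nb\Theta_k/c)$ are positive, with sum $1$ and $c(\Pi_{k,+}-\Pi_{k,-})=b\Theta_k$. Therefore the vectors
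\[v_j=\sum_{k,\pm}\sum_{i=1}^N(\Pi_{k,\pm}^{1/2})_{ij}\,w_{k,\pm,i}\]
are orthonormal and $\langle\pi(S_k)v_j,v_i\rangle=b(\Theta_k)_{ij}$. Apply Theorem \ref{trans} to the $v_j$ together with the $w_{k,\pm,0}$. The extra vectors give non-zero subprojections of $R^\perp$ compressing $(S_1,\ldots,S_n)$ to each $\pm ce_k$, which proves (2). If $R^\perp SR=0$ then $\pi(S)v_1=\pi(RSR)v_1\in\operatorname{span}\{v_j\}$, and freeness forces $S$ to be scalar.
\end{proof}

Bice also treats inequivalent irreducible representations $\pi_1,\ldots,\pi_r$ with finite dimensional subspaces $K_j$, finding a subalgebra which restricts isomorphically onto $\bigoplus_j\mathcal{B}(K_j)$. He asks in \cite[Question 6.7]{Bice} whether this property characterizes real rank zero. It does not. The algebra $A=C([0,1])\otimes M_{2^\infty}$ has a non-zero ideal with no non-zero projections, so its real rank is not zero. However, we can take mutually orthogonal copies $B_j$ of $M_{\dim K_j}$ in $1\otimes M_{2^\infty}$, on which each $\pi_j$ is faithful. Then $\pi_j(B_j)$ acts irreducibly on some $K_j'$ of dimension $\dim K_j$, which the other $\pi_j(B_l)$ kill. Transitivity gives a unitary $U\in A$ with $\pi_j(U)K_j'=K_j$ for all $j$, and $U(\bigoplus_jB_j)U^*$ is as required.

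\section{Approximate Partitions}\label{AP}

Fix a partition of unity $E_1,\ldots,E_J$. A \emph{grouping} is a finite list of pairs $(m,x)$, with $0\neq m\in\mathbb{Z}_{\geq0}^J$ and $x\in\mathcal{V}(A)$, such that $[E_j]=\sum_{(m,x)}m_jx$ for each $j$. A grouping can be realized by subdividing the $E_j$. Each pair then corresponds to a \emph{block} of $|m|=\sum_jm_j$ projections of class $x$, of which $m_j$ lie under $E_j$. The next argument is in the spirit of \cite{EHS}, but needs no cancellation.

\begin{lem}\label{group}
Assume $A\in\mathcal{C}$ has a trace. Given finitely many $\gamma\in\mathbb{R}^J$ with $\sum_j\gamma_j\tau(E_j)>0$ for all traces $\tau$, there is a grouping in which $\gamma\cdot m\geq0$ for all these $\gamma$ and all pairs $(m,x)$.
\end{lem}

\begin{proof}
Start with the pairs $(e_j,[E_j])$ and treat one $\gamma$ at a time. The new vectors $m$ will be non-negative combinations of the old ones, so inequalities already achieved will persist.

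Call $t=\gamma\cdot m$ the weight of $(m,x)$, and take $L$ large. If $t>0$ let $l=\lceil L/t\rceil$, and if $t<0$ let $l=\lfloor L/|t|\rfloor-1$. In either case write $x=ly+(l+1)z$ and replace $(m,x)$ by $(lm,y)$ and $((l+1)m,z)$. Now all positive weights are at least $L$ and all negative weights are at least $-L$. Let $x_+$ and $x_-$ be the sums of the classes in the pairs of positive and of negative weight.

As $\tau(x)/(l+1)\leq\tau(y+z)\leq\tau(x)/l$, we have $L\tau(y+z)\to|t|\tau(x)$ uniformly in $\tau$ as $L\to\infty$. Thus $L(\tau(x_+)-\tau(x_-))\to\sum_j\gamma_j\tau(E_j)$ uniformly. By compactness of the trace space and strict comparison, for large $L$ we have $x_+=x_-+x_0$ for some $x_0$.

List the positive pairs as $(m_a,x_a)$, and list the negative pairs together with $(0,x_0)$ as $(m_b',x_b')$. Refine $\sum_ax_a=\sum_bx_b'$ by elements $z_{ab}$, and replace all these pairs by the pairs $(m_a+m_b',z_{ab})$. The result is a grouping with no negative weights.
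\end{proof}

\begin{cor}\label{finspec}
If $A\in\mathcal{C}$ and $D\in A_\mathcal{P}$ is self-adjoint with $\|D\|<1$, then $D-G\in A_0$ for some self-adjoint contraction $G$ of finite spectrum.
\end{cor}

\begin{proof}
If $D\in A_0$ take $G=0$. Otherwise Lemma \ref{div}(1) gives a partition of unity $(E_j)$ and $\lambda\in\mathbb{R}^J$ with $\tau(D)=\sum_j\lambda_j\tau(E_j)$ for all $\tau$. Apply Lemma \ref{group} to the two vectors $(1\pm\lambda_j)_j$, and let $G$ take the value $\lambda\cdot m/|m|\in[-1,1]$ on the block of $(m,x)$.
\end{proof}

\begin{prp}\label{approx}
Take $A\in\mathcal{C}$. Let $\Sigma$ be the set of traces if there are any, and otherwise let $\Sigma=\{\psi\}$ for an arbitrary state $\psi$. For finite $\mathcal{G}\subseteq A$ and $\epsilon>0$, there are a partition of unity $(P_i)$ and $\rho_i\in\Sigma$ with $\|P_iXP_i-\rho_i(X)P_i\|\leq\epsilon$ for all $X\in\mathcal{G}$.
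\end{prp}

\begin{proof}
It suffices to treat a tuple $S\in A_\sa^n$, with error $4\epsilon$. Let $\Omega=\{\rho(S):\rho\in\Sigma\}\subseteq\mathbb{R}^n$. We first find a partition of unity $(E_j)$, points $\lambda_j\in\mathbb{R}^n$ with $\|E_jSE_j-\lambda_jE_j\|\leq\epsilon$, and a grouping for which every average $\mu_m=\sum_jm_j\lambda_j/|m|$ is within $2\epsilon$ of $\Omega$.

If there are traces, obtain $E_j$ and $\lambda_j$ from (R2). Every point of the compact convex set $\Omega'=\{\sum_j\tau(E_j)\lambda_j:\tau\in\Sigma\}$ is within $\epsilon$ of $\Omega$. By separation and compactness, there are finitely many affine functions $\ell$, strictly positive on $\Omega'$, such that any point of $\operatorname{conv}\{\lambda_j\}$ at which they are all non-negative is within $\epsilon$ of $\Omega'$. Apply Lemma \ref{group} to the vectors $(\ell(\lambda_j))_j$.

If there are no traces, we use the fact that every state on a simple unital infinite dimensional algebra of real rank zero is approximately excised by non-zero projections \cite[\S2]{NB}. This gives $E_1\neq0$ with $\lambda_1=\psi(S)$, and we partition $E_1^\perp$ by (R2). For any $L$, comparison gives $[E_1]=L\sum_{j>1}[E_j]+x$ for some $x$. For large $L$, the pairs $(e_1,x)$ and $(Le_1+e_j,[E_j])$, for $j>1$, form a suitable grouping.

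It remains to partition each block. Write it as $\sum_{u=0}^{p-1}V_uV_u^*$, where $p=|m|$, $V_u^*V_u=Q$ and $V_uV_u^*\leq E_{j(u)}$. By (R2), partition $Q$ into projections $Q'$ such that, for $u\neq u'$, each $Q'V_u^*SV_{u'}Q'$ is within $\epsilon/p$ of a scalar tuple $t_{uu'}Q'$. Set $t_{uu}=\lambda_{j(u)}$. Subdividing further by Lemma \ref{div}(2), we may assume each $Q'$ is the unit of a copy of $M_l$, with $l\in\{p,p+1\}$. Then $\sum_uV_uQ'V_u^*$ is the unit of a copy of $M_p\otimes M_l$, and the compression of $S$ to it is within $2\epsilon$ of $t\otimes1$. Consider the usual orthonormal basis of maximally entangled vectors
\[w_{a,b}=p^{-1/2}\sum_{u=0}^{p-1}e^{2\pi iau/p}\,e_u\otimes e_{(u+b)\bmod l}\qquad(0\leq a<p,\ 0\leq b<l).\]
As $l\geq p$, we have $\langle(t\otimes1)w_{a,b},w_{a,b}\rangle=\frac1p\sum_ut_{uu}=\mu_m$. So the corresponding minimal projections $P$ of $M_p\otimes M_l$ satisfy $\|PSP-\mu_mP\|\leq2\epsilon$.
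\end{proof}

Repeated refinement would make the number of projections unbounded, so Proposition \ref{approx} cannot simply be iterated. We need a place where errors can be absorbed exactly.

\section{Stable Diagonals}\label{SD}

Our first lemma is a variant of known results on sums of commutators \cite{Marcoux,KNZ14}, proved by the telescoping method of Fack \cite{Fack}. We include the proof because we need uniform bounds throughout $\mathcal{C}$.

\begin{lem}\label{fack}
There is a universal $m$ such that, for $B\in\mathcal{C}$, every self-adjoint $D\in B_0$ with $\|D\|\leq2$ equals $\sum_{t=1}^m(U_tY_tU_t^*-Y_t)$, for unitaries $U_t$ and self-adjoint $Y_t$ with $\|Y_t\|<1$.
\end{lem}

\begin{proof}
Set $E_0=G_0=1$. Given a projection $G_k\neq0$, write $[G_k]=2y+3z$, take $E_{k+1}\leq G_k$ of class $y+z$ with complement $G_{k+1}=G_k-E_{k+1}$ of class $y+2z$, and continue. Then $E_1,E_2,\ldots$ are non-zero and orthogonal, and $\tau(E_k)\leq\tau(G_k)\leq3\tau(E_{k+1})$ for all traces $\tau$.

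Fix $k$, put $E=E_k$ and $E'=E_{k+1}$, and take a self-adjoint contraction $X\in EBE\cap B_0$. By finite spectrum approximation,
\[X=\tfrac1{14}(\Tr P-\Tr Q)+C,\]
for diagonal projections $P,Q\in M_{14}(EBE)$ and some $C$ with $\|C\|<1/14$. Thus $|\tau([P])-\tau([Q])|<\tau(E)\leq3\tau(E')$. By comparison, $P\sim P'\leq Q\oplus E'^{\oplus3}$. The remainder $R=(Q\oplus E'^{\oplus3})-P'$ has trace less than $6\tau(E')$, so $R\sim R'\leq E'^{\oplus6}$. Also $[E]\leq4[E']$, so there are $V_1,\ldots,V_4\in E'BE$ with $\sum_iV_i^*V_i=E$. Set
\[X'=\tfrac1{14}(3E'-\Tr R')+\sum_iV_iCV_i^*\in E'BE'.\]
This is self-adjoint, with $\|X'\|\leq\frac3{14}+\frac4{14}=\frac12$ and
\[X-X'=\tfrac1{14}(\Tr P-\Tr P')+\tfrac1{14}(\Tr R'-\Tr R)+\sum_i[CV_i^*,V_i].\]
Any matrix $W$ satisfies $\Tr W^*W-\Tr WW^*=\sum_{i,j}[W_{ij}^*,W_{ij}]$. So $X-X'$ is a sum of $14\cdot17+17\cdot6+4=344$ commutators of contractions, which lie in $(E+E')B(E+E')$ when $k\geq1$. In particular, $X'\in B_0$.

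Starting from $X_0=D/2$ and rescaling, we obtain $X_k\in E_kBE_k$ with $\|X_k\|\leq2^{-k}$, such that $X_k-X_{k+1}$ is a sum of $344$ commutators with factors of norm at most $2^{-k/2}$. The corners belonging to odd $k$ are mutually orthogonal, as are those belonging to even $k\geq2$. Summing the factors over each of these two sets, and keeping $k=0$ separate, expresses $D/2$ as a sum of $1032$ commutators of contractions.

Taking real parts, $D$ is a sum of $2064$ terms $2i[C,C']$, with $C$ and $C'$ self-adjoint contractions. Such a term equals $Z^*Z-ZZ^*$ for the invertible element $Z=C+iC'+3$. Writing $Z=U|Z|$ and $Y=-Z^*Z$, it equals $UYU^*-Y$, where $\|Y\|\leq25$. Finally, split each term into $26$ equal parts.
\end{proof}

With this $m$, fix $d=4m+1$ and the trace zero matrix
\[\Delta=\diag(2m,\,2m-1,\,-1,\ldots,-1)\in M_d.\]
We now use the classical link between sums of projections and Gram matrices with unit diagonal (see \cite{Fill}, \cite{CW} and \cite{CFY}).

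\begin{lem}\label{frame}
If $B\in\mathcal{C}$ and $D\in B_\mathcal{P}$ is self-adjoint with $\|D\|<1$, then some partition of unity in $M_d(B)$ compresses $\Delta+De_{11}$ to scalars. If $D\in B_0$, the scalars can all be taken to be $0$.
\end{lem}

\begin{proof}
Take $G$ from Corollary \ref{finspec}, with $G=0$ if $D\in B_0$, and write $D-G=\sum_t(U_tY_tU_t^*-Y_t)$ by Lemma \ref{fack}. For unitary $U$ and self-adjoint $Y$ with $\|Y\|<1$, the matrix
\[W(U,Y)=\frac1{\sqrt2}\begin{pmatrix}U(1+Y)^{1/2}&0\\0&(1-Y)^{1/2}\end{pmatrix}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\]
is invertible. Both its columns are isometries, and $W(U,Y)W(U,Y)^*=\diag(1+UYU^*,1-Y)$. Form a $2\times d$ matrix $W$ by placing side by side all the $W(U_t,Y_t)$, all the $W(1,-Y_t)$, and the column with entries $(1+G)^{1/2}$ and $0$. Then
\[WW^*=\diag(2m+1+D,\,2m),\]
while the diagonal entries of $W^*W$ are $1,\ldots,1,1+G$.

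Write $W=(W_1\ \ W')$, where $W_1=W(U_1,Y_1)$, and set
\[Z=\begin{pmatrix}-W_1^{-1}W'\\1_{d-2}\end{pmatrix}\qquad\text{and}\qquad V=\begin{pmatrix}W^*(WW^*)^{-1/2}&Z(Z^*Z)^{-1/2}\end{pmatrix}\in M_d(B).\]
As $WZ=0$, we have $V^*V=1$. If $V^*X=0$ then $WX=0$, so $X=ZX'$ for some $X'$, and $Z^*X=0$ then forces $X'=0$. Taking $X=1-VV^*$ shows that $V$ is unitary. Moreover,
\[V^*(W^*W-1)V=(WW^*\oplus0)-1=\Delta+De_{11}.\]
The diagonal of $W^*W-1$ is $0,\ldots,0,G$. So we take the diagonal matrix units, split the last into the spectral projections of $G$, and conjugate by $V$.
\end{proof}

This deals with a perturbation of one entry of one matrix. To deal with arbitrary perturbations of several matrices, we add off-diagonal entries along which all other errors can be moved to such entries.

\begin{prp}\label{stable}
For each $n\geq1$ there are $N$ and trace zero self-adjoint $\Theta_1,\ldots,\Theta_n\in M_N$ such that every $B\in\mathcal{C}$ admits $\delta>0$ with the following property. If $X_k\in M_N(B)_\sa$, $\|X_k-\Theta_k\|<\delta$ and $\Tr X_k\in B_\mathcal{P}$ for all $k$, then one partition of unity compresses every $X_k$ to scalars. These scalars are $0$ for those $k$ with $\Tr X_k\in B_0$.
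\end{prp}

\begin{proof}
Index rows and columns by $I\sqcup J$, where $I=\{1,\ldots,nd\}$ and $J=\{1,\ldots,n\}\times I$. Split $I$ into intervals $I_1,\ldots,I_n$ of length $d$, and let $f_k$ be the diagonal matrix unit at the first index of $I_k$. Let $\mathbb{E}$ be the compression onto the block diagonal algebra $\mathcal{D}$ whose blocks are the $I_k$ and the singletons of $J$.

Form a graph with coloured edges as follows. Join $i\in I$ to $(k,i)$ in colour $k$. Join distinct $(k,i)$ and $(k,j)$ in colour $k$. For $k<l$, join $(k,i)$ to $(l,j)$ in colour $k$ if $i+j$ is even, and in colour $l$ otherwise. The edges of any one colour connect all of $I\sqcup J$. Let $\Theta_k$ be the adjacency matrix of colour $k$, plus a copy of $\Delta$ on $I_k$. Thus $\mathbb{E}(\Theta_k)$ is $\Delta$ on $I_k$ and $0$ on every other block.

We claim that the real linear map
\[\Lambda(\Xi,h)=\big(\mathbb{E}([\Theta_k,\Xi])-h_kf_k\big)_k\qquad(\Xi=-\Xi^*\in M_N,\ h\in\mathbb{R}^n)\]
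is onto $\mathcal{D}_\sa^n$. If $(Z_k)\in\mathcal{D}_\sa^n$ is orthogonal to its range under the trace pairing, then $\Tr(Z_kf_k)=0$ for each $k$, and $\sum_l[Z_l,\Theta_l]=0$. The entry of this sum in row $i'\in I$ and column $y=(k,i)$ is $(Z_k)_{i'i}-\delta_{i'i}(Z_k)_{yy}$. For $x,y\in J$ joined in colour $k$, its $(x,y)$ entry is $(Z_k)_{xx}-(Z_k)_{yy}$. So $Z_k$ is diagonal and constant along edges of colour $k$. It is therefore scalar, and $\Tr(Z_kf_k)=0$ makes it $0$. This proves the claim.

Now consider the smooth map
\[(X,\Xi,D)\mapsto\big(\mathbb{E}(e^{-\Xi}X_ke^\Xi)-\mathbb{E}(\Theta_k)-D_kf_k\big)_k\in(\mathcal{D}\otimes B)_\sa^n,\]
for $X\in M_N(B)_\sa^n$, $\Xi=-\Xi^*\in M_N(B)$ and $D\in B_\sa^n$. It vanishes at $(\Theta,0,0)$. Its derivative there in $(\Xi,D)$ is $\Lambda\otimes_\mathbb{R}\mathrm{id}_{B_\sa}$, which has a bounded right inverse by the claim. By the implicit function theorem, for all $X$ close enough to $\Theta$ there are a unitary $U$ and $D\in B_\sa^n$ with $\|D\|<1$ and
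\[\mathbb{E}(U^*X_kU)=\mathbb{E}(\Theta_k)+D_kf_k.\]
Applying $\tau\circ\Tr$, for all traces $\tau$ on $B$, shows that $D_k-\Tr X_k\in B_0$. On the block $I_k$, the element $U^*X_kU$ compresses to $\Delta+D_ke_{11}$, while the other $U^*X_lU$ compress to $0$. On the singleton blocks they all compress to $0$. So we partition each block $I_k$ by Lemma \ref{frame}, keep the singletons, and conjugate by $U$.
\end{proof}

\section{Exact Partitions}\label{EP}

\begin{thm}\label{main}
Take $A\in\mathcal{C}$ and an operator system $F\subseteq A_\mathcal{P}$. Let $\psi$ be a trace if $A$ has one, and otherwise any state faithful on $F$. Then there is a partition of unity $(P_i)$ in $A$ such that
\[P_iSP_i\in\mathbb{C}P_i\quad(S\in F)\qquad\text{and}\qquad P_iSP_i=\psi(S)P_i\quad(S\in F\cap(\mathbb{C}1+A_0)).\]
\end{thm}

\begin{proof}
In either case $\psi$ is faithful on $F$. Take a basis $S_1,\ldots,S_n$ of $F_\sa\cap\ker\psi$ whose first $n_0$ members span the intersection of this space with $A_0$. We may assume $n\geq1$. We must compress each $S_k$ to scalars, and to $0$ when $k\leq n_0$.

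\emph{Reserving a corner.} Take the $\Theta_k$ from Proposition \ref{stable}, and then $Q$, $V_i$ and $R$ from Corollary \ref{reserve}. Rescale the $S_k$ so that $b=1$, and put $M=\max_k\|S_k\|$. Let $\delta$ be given by Proposition \ref{stable} for $B=QAQ$.

Set $A'=R^\perp AR^\perp$ and $C_{kl}=R^\perp S_kRS_lR^\perp$. For a state $\rho$ on $A'$, consider the real symmetric matrix $\Gamma(\rho)=(\rho(C_{kl}+C_{lk}))_{k,l}$. For non-zero $r\in\mathbb{R}^n$ and $S=\sum_kr_kS_k$, the positive element $\sum_{k,l}r_kr_lC_{kl}=R^\perp SRSR^\perp$ is non-zero, by Corollary \ref{reserve}(1). So $\Gamma(\rho)$ is positive definite whenever $\rho$ is faithful on the separable C*-algebra generated by the $C_{kl}$.

We choose a set $\Sigma$ of states on $A'$, of the kind allowed in Proposition \ref{approx}, such that
\begin{equation}\label{sigma}
\Gamma(\rho)\text{ is positive definite}\quad\text{and}\quad\rho(R^\perp S_kR^\perp)=0\qquad(\rho\in\Sigma,\ k\leq n_0).
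\end{equation}
If $A$ has traces, the traces of $A'$ will do, since they are faithful and $\tau(RS_kR)=\Tr(\Theta_k)\tau(Q)=0$ for every trace $\tau$ on $A$. Otherwise, take a state $\rho'$ with $\Gamma(\rho')$ positive definite. For small $t>0$, Corollary \ref{reserve}(2) gives a state $\rho''$ such that $\rho=t\rho'+(1-t)\rho''$ kills every $R^\perp S_kR^\perp$, and we let $\Sigma=\{\rho\}$.

As $\Sigma$ is compact, the norms of the $\Gamma(\rho)^{-1}$ as operators on $\ell^\infty_n$ have a common bound $\kappa$. Note that $M$, $\delta$ and $\kappa$ have all been fixed before any partition is chosen.

\emph{Correcting the complement.} Let $\epsilon>0$ be small. Proposition \ref{approx} gives a partition $(E_i)$ of $R^\perp$ and $\rho_i\in\Sigma$ such that, with $\lambda_{ik}=\rho_i(R^\perp S_kR^\perp)$,
\[\|E_iS_kE_i-\lambda_{ik}E_i\|\leq\epsilon\qquad\text{and}\qquad\|E_iC_{kl}E_i-\rho_i(C_{kl})E_i\|\leq\epsilon.\]
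Let $\mathbb{E}(X)=\sum_iE_iXE_i$. This is a contractive bimodule map onto $\mathcal{D}=\bigoplus_iE_iAE_i$ which kills $RA$ and $AR$. For $Y\in\mathcal{D}_\sa^n$, define
\begin{align*}
\Xi(Y)&=\sum_l(RS_lY_l-Y_lS_lR),\\
\Psi(Y)_k&=\mathbb{E}(e^{-\Xi(Y)}S_ke^{\Xi(Y)})-\sum_i\lambda_{ik}E_i,\\
(\Gamma Y)_k&=\sum_{i,l}\Gamma(\rho_i)_{kl}E_iY_l.
\end{align*}
Then $\Xi(Y)$ is skew-adjoint, $\|\Xi(Y)\|\leq2nM\|Y\|$ and $\|\Psi(0)\|\leq\epsilon$. The map $\Gamma$ acts on each corner separately, so it is invertible on $\mathcal{D}_\sa^n$ with $\|\Gamma^{-1}\|\leq\kappa$. The linear term of $\Psi$ is
\[\mathbb{E}([S_k,\Xi(Y)])=\sum_l\big(\mathbb{E}(C_{kl})Y_l+Y_l\mathbb{E}(C_{lk})\big),\]
which is within $2n\epsilon\|Y\|$ of $(\Gamma Y)_k$. By the exponential series, the higher order terms have Lipschitz constant at most $Cr$ on the ball of radius $r\leq1$, where $C$ depends only on $n$ and $M$. Thus, when $2\kappa\epsilon\leq1$, the map
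\[Y\mapsto Y-\Gamma^{-1}\Psi(Y)\]
has Lipschitz constant at most $\kappa(2n+2C\kappa)\epsilon$ on the ball of radius $2\kappa\epsilon$, and it moves $0$ by at most $\kappa\epsilon$. These bounds do not depend on the number of the $E_i$. So for small $\epsilon$ the map is a contraction of this ball into itself, and its fixed point $Y$ satisfies $\Psi(Y)=0$. The unitary $U=e^{\Xi(Y)}$ then satisfies
\begin{equation}\label{outside}
E_iU^*S_kUE_i=\lambda_{ik}E_i\qquad\text{and}\qquad\|U-1\|\leq4nM\kappa\epsilon.
\end{equation}
By \eqref{sigma}, $\lambda_{ik}=0$ for $k\leq n_0$.

\emph{Absorbing the error.} Use the $V_i$ to identify $RAR$ with $M_N(B)$, and let $X_k$ correspond to $RU^*S_kUR$. As $RS_kR$ corresponds to $\Theta_k$, we have $\|X_k-\Theta_k\|\leq8nM^2\kappa\epsilon<\delta$ for small $\epsilon$. For every trace $\tau$ on $A$, \eqref{outside} gives
\[\tau(\Tr X_k)=\tau(S_k)-\sum_i\lambda_{ik}\tau(E_i).\]
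So, by \eqref{corner}, $\Tr X_k\in B_\mathcal{P}$ for all $k$, and $\Tr X_k\in B_0$ for $k\leq n_0$. Proposition \ref{stable} now gives a partition $(E_j')$ of $R$ compressing each $U^*S_kU$ to scalars, and to $0$ when $k\leq n_0$. The projections $UE_iU^*$ and $UE_j'U^*$ together form the required partition of unity.
\end{proof}

The hypothesis on $F$ cannot be weakened. Moreover, whenever it holds, any exactly excising projection can be made part of a partition.

\begin{cor}\label{iff}
Take $A\in\mathcal{C}$ and an operator system $F\subseteq A$. Some partition of unity $(P_i)$ compresses every element of $F$ to scalars if and only if $F\subseteq A_\mathcal{P}$. In that case, given any pure state $\phi$ which is exactly excised on $F$, for example one faithful on $F$, we can arrange that $\phi(P_1)=1$ and $P_1SP_1=\phi(S)P_1$ for all $S\in F$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{main}, as $F$ always admits a faithful state. Necessity holds because $S-\sum_iP_iSP_i\in A_0$. For the last part, take a projection $P_1$ exactly excising $\phi$, by Lemma \ref{her} and, in the faithful case, Theorem \ref{simple}. Modulo $A_0$, the element $P_1^\perp SP_1^\perp$ equals $S-\phi(S)P_1$. So if $P_1\neq1$, then \eqref{corner} lets us apply the first part to $P_1^\perp FP_1^\perp$ in $P_1^\perp AP_1^\perp$.
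\end{proof}

When the trace is unique, we obtain an exact form of Dixmier averaging. For $\mathrm{II}_1$ factors this is the main theorem of \cite{WFY}.

\begin{cor}
If $A\in\mathcal{C}$ has a unique trace $\tau$ and $F\subseteq A$ is finite, then some partition of unity $P_1,\ldots,P_p$ satisfies $P_jSP_j=\tau(S)P_j$ for all $j$ and all $S\in F$. Hence there is a unitary $U$ with $U^p=1$ and
\[\frac1p\sum_{l=1}^pU^lSU^{-l}=\tau(S)1\qquad(S\in F).\]
\end{cor}

\begin{proof}
Here $A=\mathbb{C}1+A_0$. Apply Theorem \ref{main} and set $U=\sum_je^{2\pi ij/p}P_j$.
\end{proof}

\section{Commutators and Sums of Projections}\label{CSP}

As mentioned in the introduction, single commutators in algebras of this kind were obtained by Cui and Ma \cite{CM}. The usual manipulations of zero diagonals, as in \cite{WFY}, now show that one factor can be self-adjoint, of finite spectrum and shared by finitely many elements.

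\begin{cor}
Assume $A\in\mathcal{C}$ has a trace and $F\subseteq A_0$ is finite. There is a self-adjoint $D\in A$ of finite spectrum such that each $S\in F$ equals $[D,X]$ for some $X\in A$. Moreover, every element of $A_0$ is a sum of two nilpotents, and every self-adjoint element of $A_0$ has the form $Z^*Z-ZZ^*$.
\end{cor}

\begin{proof}
Take a partition of unity $(P_j)$ compressing $F$ to $0$. Set $D=\sum_jjP_j$ and $X=\sum_{j\neq l}P_jSP_l/(j-l)$. The strictly upper and strictly lower triangular parts of $S$ are nilpotent and sum to $S$. If $S=S^*$ then $X^*=-X$, and we take $Z=(D+X)/\sqrt2$.
\end{proof}

Part (2) of our last corollary was proved by Kaftal, Ng and Zhang \cite{KNZ12} when $K_0(A)$ is a torsion group.

\begin{cor}
Let $S$ be a positive element of $A\in\mathcal{C}$.
\begin{enumerate}
\item If $A$ has a trace and $S$ is invertible, then $S$ is a finite sum of projections if and only if there is $x\in\mathcal{V}(A)$ with $\tau(S)=1+\tau(x)$ for all traces $\tau$.
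\item If $A$ is purely infinite and $\|S\|>1$, then $S$ is a finite sum of projections.
\end{enumerate}
\end{cor}

\begin{proof}
If a partition of unity $(P_j)$ compresses $S$ to $1$, then each $S^{1/2}P_j$ is a partial isometry, so $S=\sum_jS^{1/2}P_jS^{1/2}$ is a sum of projections.

For (1), given $x=[P]$, the element $S\oplus0$ has value $1$ on every trace of the matrix corner with unit $1\oplus P$. Apply Theorem \ref{main} in that corner. The resulting projections lie under $1\oplus0$, and so belong to $A$. Conversely, if $S=\sum_jQ_j$ for projections $Q_j$, then the column $(Q_jS^{-1/2})_j$ is an isometry. Thus $\sum_j[Q_j]=[1]+x$ for some $x$.

For (2), first suppose $\min\sigma(S)<1<\|S\|$. Then there is a state $\psi$ with $\psi(S)=1$. It is faithful on $\operatorname{span}\{1,S\}$, so Theorem \ref{main} applies. In general, repeatedly subtracting $1$ reduces us either to this case or to the case where $1\leq S\leq2$ and $\|S\|>1$. If $S=2$ we are done. Otherwise, finite spectrum approximation and the absence of minimal projections give orthogonal non-zero projections $P$ and $P'$ with $\|PSP\|<2$ and $\|P'SP'\|>1$. The first case then applies to $S-P$.
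\end{proof}

Strict comparison was not needed in \S\ref{EPS} or \S\ref{KT}, but our proofs in \S\ref{AP} and \S\ref{SD} depend on it. We do not know whether the conclusion does.

\begin{qst}
Let $A$ be simple, unital, infinite dimensional and of real rank zero, with a unique trace. If \eqref{tracegoal} can be solved by a partition of unity for every finite $F\subseteq A$, must $A$ have strict comparison of projections?
\end{qst}

\end{document}
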